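\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Bin}{\operatorname{Binomial}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the overlap gap in group testing]
{A Short Proof of the Overlap Gap in Bernoulli Group Testing
and of the Random MAX-Set Cover Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

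\begin{abstract}
In Bernoulli group testing, $k$ infected individuals among $n$ are to be found
from $C\log_2\binom nk$ random pooled tests. Lovig and Zadik proved that if
$1<C<C^*\approx1.4749$ and $k=n^\alpha$ with $\alpha$ small, then the landscape
of the problem has an overlap gap, which traps low-temperature local Markov
chains. The hardest part of their proof is a long second moment calculation for
the random MAX $k$-set cover problem.

We give a short, self-contained proof of the overlap gap, the Markov chain lower
bound and the set cover threshold. We truncate likelihood ratios instead of
coverage counts, after which the second moment is bounded in a few lines. The
proof needs no smallness assumption, so all three results hold for every
$\alpha\in(0,1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns group testing, an estimation problem that goes back to
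Dorfman \cite{Dor}. A population $[n]$ contains an unknown, uniformly random set
$\sigma^*$ of $k$ infected individuals. A test is a subset of $[n]$, and it is
positive when it meets $\sigma^*$. From $N$ tests chosen in advance, one wants to
produce a $k$-set that contains all but $o(k)$ members of $\sigma^*$. In the
\emph{Bernoulli design}, individuals join tests independently, with a probability
tuned to make each test positive half of the time.

Write $N\approx C\log_2\binom nk$. Recovery is impossible for $C<1$. For $C>1$ it
suffices to discard everyone who appears in a negative test, and then to find $k$
of the remaining individuals who together meet all positive tests; see
\cite{AJS,IZ}. The last step is a set cover problem. Polynomial-time recovery is
known for $C>1/\log2\approx1.44$ \cite{SC18}. Below this value, low-degree lower
bounds for a related detection problem suggest that sufficiently sparse instances
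are hard \cite{CGHWZ}.

Iliopoulos and Zadik \cite{IZ} asked whether a low-temperature Markov chain might
nevertheless succeed for all $C>1$. Their simulations and their first moment
calculation showed no sign of the usual obstruction, the bottleneck Overlap Gap
Property ($b$-OGP) of \cite{GZ22}. Lovig and Zadik \cite{LZ} then proved that the
obstruction is present for $1<C<C^*\approx1.4749$, when
$k=\lfloor n^\alpha\rfloor$ and $\alpha$ is small enough (in particular
$\alpha<0.028$). Theirs is the only proof we know of. It studies an implicitly
defined first moment function, conditioned on the degrees of the infected
individuals, and matches it at overlap zero by a second moment calculation
accurate to a factor $1+o(1)$.

\subsection{Contributions}

We give a much shorter proof of the three main results of \cite{LZ}. It also
removes their restrictions on $\alpha$.

\subsubsection{Existence of $b$-OGP and the MCMC lower bound}

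\begin{theorem}[Informal, see Theorem \ref{thm:main} and Corollary \ref{cor:mcmc}]
Let $k\to\infty$ with $k=o(n)$, and let $1<C<C^*$, where $C^*>1.4749$. With
probability tending to one, $b$-OGP holds, and every local Markov chain at
sufficiently low temperature has a starting state from which it needs
$\exp(\Omega(k\log(n/k)))$ steps to get close to $\sigma^*$.
\end{theorem}

\subsubsection{Random MAX $k$-set cover}

\begin{theorem}[Informal, see Theorem \ref{thm:cover}]
Take $M$ independent Bernoulli subsets of $[\cP]$, each of which meets a given
$k$-set with probability $1/2$. If $k=o(\cP)$ and
$M^{-1}\log_2\binom{\cP}{k}\to\rho\in(0,1)$, then the best $k$-set meets a
fraction $1-h_2^{-1}(1-\rho)+o(1)$ of them, where $h_2$ is the binary entropy.
\end{theorem}

This includes the generalization conjectured in \cite[Remark 4.5]{LZ}.

\subsubsection{The proof and its sources}

We keep the outline of \cite{LZ}: bound the optimal energy from below at each
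overlap with $\sigma^*$, show that the bound is attained at overlap zero, and
check that it has positive slope there. The number $M$ of positive tests is of
order $k\log(n/k)$. Hence a factor $2^k$, the price of a union bound over all
subsets of a $k$-set, is $e^{o(M)}$. We arrange the proof so that such factors
never matter.

\begin{itemize}
\item[(a)] For the lower bound we condition on all the tests of the infected
individuals, and use one exponential moment with the same parameter at every
overlap. The resulting function is explicit. The insight that some conditioning
on the infected individuals is needed is due to \cite{LZ}.

\item[(b)] For the upper bound we show only that a good cover exists with
probability $e^{-o(M)}$, and let concentration do the rest. This device is
Frieze's \cite{Fri}. It makes a separate treatment of very small and very large
overlaps unnecessary.

\item[(c)] Like the flatness method of \cite{BBSV,GZ24,LZ}, our second moment
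imposes a condition on every subset of a solution. Our condition is an upper
bound on the likelihood ratio of the subset, which is exactly the quantity that
appears in the second moment. Han's entropy inequality \cite{Han} shows that the
condition is typically met, and there is no rate function left to analyze.
Thresholding the likelihood ratios of all subsets is a familiar tool in
information theory. It is used for decoding in group testing \cite{SC16}, and
related arguments prove covering and resolvability lemmas \cite{NEL,FBS}.
\end{itemize}

Together, (b) and (c) replace Section 7 of \cite{LZ} and the appendices that
support it. We do not reproduce the explicit error rates in the intermediate
estimates of \cite{LZ}, which do not enter their main statements. Apart from
textbook facts, the only result we use without proof is the bounded differences
inequality.

\subsection{Notation}

Limits are taken as $n\to\infty$, and ``a.a.s.'' means with probability tending
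to one. Logarithms are natural unless a base is shown. For $y\in[0,1/2]$ put
$h_2(y)=-y\log_2y-(1-y)\log_2(1-y)$ and
\[
D(y):=y\log(2y)+(1-y)\log(2(1-y))=(1-h_2(y))\log2 .
\]
This is the Kullback--Leibler divergence of Bernoulli$(y)$ from
Bernoulli$(1/2)$, and it is strictly decreasing on $[0,1/2]$. For $C\in(1,2)$ let
$H_C:=h_2^{-1}(2-2/C)\in(0,1/2)$, so that
\begin{equation}\label{eq:HC}
D(H_C)=(2/C-1)\log2 .
\end{equation}

\section{Getting Started}

\subsection{Set-up}

Fix $C\in(1,2)$, and let $k\to\infty$ with $k=o(n)$. For example, one may take
$k=\lfloor n^\alpha\rfloor$ with any $\alpha\in(0,1)$. The infected set
$\sigma^*$ is a uniform $k$-subset of $[n]$. There are
$N=\lfloor C\log_2\binom nk\rfloor$ tests. Each individual joins each test
independently with probability $q$, where $(1-q)^k=1/2$. A set of individuals
\emph{misses} a test if none of them joins it.

\subsection{Post-processing step}

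Call an individual a \emph{candidate} if they are in no negative test. Let $p$ be
the number of candidates and $M$ the number of positive tests.

\begin{lemma}\label{lem:scale}
A.a.s.,
\begin{equation}\label{eq:scale}
k=o(M),\qquad k=o(p),\qquad k\log(p/k)=(D(H_C)+o(1))M .
\end{equation}
\end{lemma}

\begin{proof}
We have $N=(C+o(1))k\log_2(n/k)$ and $M\sim\Bin(N,1/2)$. So a.a.s.\ both $M$ and
$N-M$ equal $(C/2+o(1))k\log_2(n/k)$. Given such an $M$, the variable
$p-k\sim\Bin(n-k,2^{-(N-M)/k})$ has mean $k(n/k)^{1-C/2+o(1)}\to\infty$. By
Chebyshev's inequality, a.a.s.\ $\log(p/k)=(1-C/2+o(1))\log(n/k)$. Now use
\eqref{eq:HC}.
\end{proof}

From now on we condition on $\sigma^*$, on the test outcomes and on the members
of the negative tests. This fixes $M$ and the candidates, and we may assume
\eqref{eq:scale}. The positive tests remain independent, and each is conditioned
only to meet $\sigma^*$. In particular, the non-infected candidates join them
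independently with probability $q$, independently of the infected individuals.

\subsection{Markov chains}

Let $\Sigma$ be the family of $k$-sets of candidates. For $\sigma\in\Sigma$ and
$\beta>0$ define
\[
H(\sigma):=\frac{\#\{\text{positive tests missed by }\sigma\}}{M},
\qquad \pi_\beta(\sigma)\propto e^{-\beta H(\sigma)} .
\]
Note that $H(\sigma^*)=0$. A Markov chain on $\Sigma$ is \emph{local} if each
step exchanges at most one individual, that is, if it moves on the Johnson graph.

\subsection{Concentration}

The bounded differences inequality \cite{McD} reads as follows. Let $F$ be a
function of $M$ independent random variables that changes by at most $c$ when one
of them is changed. Then for $t>0$,
\begin{equation}\label{eq:bd}
\P(F\ge\E F+t)\le e^{-2t^2/(c^2M)},\qquad
\P(F\le\E F-t)\le e^{-2t^2/(c^2M)} .
\end{equation}
For $t=c\sqrt{kM}$ the bound is $e^{-2k}$, which is small enough for a union
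bound over $2^k$ events.

\section{Main Results}

The landscape is described by the restricted minima
\[
\phi(\ell):=\min\{H(\sigma):\sigma\in\Sigma,\ |\sigma\cap\sigma^*|=\ell\},
\qquad \ell=0,1,\dots,k .
\]

\begin{definition}[{\cite[Definition 3.1]{LZ}}]
Let $0\le\zeta_1<\zeta_2\le1$ and $r,\delta>0$. An instance has the
\emph{$b$-OGP} with parameters $(\zeta_1,\zeta_2,r,\delta)$ if
\begin{enumerate}
\item $\phi(\ell)<r$ for some $\ell\le\zeta_1k$ and for some $\ell\ge\zeta_2k$;
\item $\phi(\ell)\ge r+\delta$ whenever $\zeta_1k\le\ell\le\zeta_2k$.
\end{enumerate}
\end{definition}

\subsection{An Explicit First Moment Function}

Let $\theta:=H_C/(1-H_C)\in(0,1)$. For $x\in[0,1]$ define
\[
u(x):=2^{1-x}-1,\qquad v(x):=1-(1-\theta)2^{x-1},
\]
\begin{equation}\label{eq:psi}
\psi(x):=\frac{(1-x)D(H_C)+u(x)\log v(x)}{\log\theta}.
\end{equation}
The function $\psi$ is smooth and depends only on $C$.

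\begin{proposition}\label{prop:lower}
For every $\eta>0$, a.a.s.\ $\phi(\ell)\ge\psi(\ell/k)-\eta$ for all
$0\le\ell\le k$.
\end{proposition}

The proof is in Section \ref{sec:lower}.

\subsection{$b$-OGP and MCMC Failure}

Our only hypothesis on $C\in(1,2)$ is
\begin{equation}\label{eq:cond}
H_C+\log(2(1-H_C))<1/C .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cond}. There are $\delta>0$ and $0<\epsilon_1<\epsilon_2<1$,
depending only on $C$, such that a.a.s.
\[
\phi(\ell)-\phi(0)\ge\delta\qquad\text{for all $\ell$ with }
\ell/k\in[\epsilon_1,\epsilon_2],
\]
and $b$-OGP holds with parameters $(\epsilon_1,\epsilon_2,H_C+\delta,\delta)$.
\end{theorem}

\begin{corollary}\label{cor:mcmc}
Assume \eqref{eq:cond}, and take $\delta,\epsilon_1$ from Theorem
\ref{thm:main}. A.a.s.\ there is a state $\sigma_0\in\Sigma$ with the following
property. Let $\beta\ge(4/\delta)k\log(p/k)$, and start any local Markov chain
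with stationary distribution $\pi_\beta$ at $\sigma_0$. The probability that it
visits a state with $|\sigma\cap\sigma^*|\ge\epsilon_1k$ within
$\exp(k\log(p/k))$ steps is at most $\exp(-k\log(p/k))$.
\end{corollary}

These are proved in Sections \ref{sec:main} and \ref{sec:mcmc}.

\subsection{The Critical Value $C^*$}

The next lemma shows that Theorem \ref{thm:main} and Corollary \ref{cor:mcmc}
contain \cite[Theorem 3.15 and Corollary 3.16]{LZ}. It is needed only for this
comparison, and we check it in Appendix \ref{app:range}.

\begin{lemma}\label{lem:range}
\leavevmode
\begin{enumerate}
\item[(a)] There is $C^*\in(1.4749,2)$ such that $C\in(1,2)$ satisfies
\eqref{eq:cond} if and only if $C<C^*$.
\item[(b)] The hypotheses of \cite[Theorem 3.15]{LZ} imply \eqref{eq:cond}.
\end{enumerate}
\end{lemma}

\section{The Threshold For Random MAX-Set Cover}

The value $\phi(0)$ involves only non-infected candidates, so it is the optimum
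of a problem with no planted solution. Let $X$ be an $M\times\cP$ matrix of
independent Bernoulli$(q)$ entries, where $1\le k\le\cP$ and $(1-q)^k=1/2$. A
$k$-set $\sigma$ of columns \emph{misses} a row if the row vanishes on $\sigma$.
Write $H(\sigma)$ again for the fraction of rows missed, and let
$\Phi_k:=1-\min_{|\sigma|=k}H(\sigma)$.

\begin{theorem}\label{thm:cover}
Fix $y_0\in(0,1/2)$. If $k=o(M)$ and $k\log(\cP/k)=(D(y_0)+o(1))M$, then
$\Phi_k\to1-y_0$ in probability.
\end{theorem}

The proof is in Section \ref{sec:cover}.

\begin{remark}
In \cite[Theorem 4.3]{LZ} one has $k=\lfloor n^\alpha\rfloor$, $M=(1+o(1))N/2$
and $\cP=n(k/n)^{C/2+o(1)}$. This is the case $y_0=H_C$. The conjecture in
\cite[Remark 4.5]{LZ} concerns $k=\lfloor\cP^\gamma\rfloor$ and
$M=\lfloor A\log_2\binom{\cP}{k}\rfloor$ with $A>1$ and $\gamma$ small. This is
the case $y_0=h_2^{-1}(1-1/A)$, and the theorem allows every $\gamma\in(0,1)$.
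\end{remark}

\section{The Proof Of Proposition \ref{prop:lower}}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For $S\subseteq\sigma^*$ let $U_S$ be the number of positive tests missed by $S$.
If $|S|=xk$, then $S$ misses each positive test independently with probability
$(2^{-x}-\frac12)/\frac12=u(x)$. By \eqref{eq:bd}, with probability at least
$1-2^ke^{-2k}=1-o(1)$,
\begin{equation}\label{eq:US}
U_S\ge Mu(|S|/k)-\sqrt{kM}\qquad\text{for all }S\subseteq\sigma^* .
\end{equation}
Condition on which tests the infected individuals join, and assume
\eqref{eq:US}.

Let $\sigma\in\Sigma$, and suppose that $S=\sigma\cap\sigma^*$ has size
$\ell=xk$. Each of the $U_S$ tests missed by $S$ is also missed by
$\sigma\setminus S$ with probability $(1-q)^{k-\ell}=2^{x-1}$, independently.
Since $\theta\le v(x)\le1$,
\[
\E\,\theta^{MH(\sigma)}=v(x)^{U_S}\le v(x)^{Mu(x)}\,\theta^{-\sqrt{kM}} .
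\]
By the inequality $k^j/j!\le e^k$ and \eqref{eq:scale}, the number of
$\sigma\in\Sigma$ with overlap $\ell$ is at most
\[
2^k\frac{p^{k-\ell}}{(k-\ell)!}\le(2e)^k(p/k)^{k-\ell}
=e^{M(1-x)D(H_C)+o(M)} .
\]
Summing over these $\sigma$ and recalling \eqref{eq:psi}, we get
$\E\,\theta^{M\phi(\ell)}\le\theta^{M\psi(x)}e^{o(M)}$, uniformly in $\ell$.
Markov's inequality gives
$\P(\phi(\ell)\le\psi(x)-\eta)\le\theta^{\eta M}e^{o(M)}$. A union bound over the
$k+1=o(M)$ values of $\ell$ finishes the proof.
\end{proof}

\section{The Proof Of Theorem \ref{thm:cover}}\label{sec:cover}

Let $\Q$ be the law of $X$, let $\E$ be its expectation, and put
$H_{\min}=1-\Phi_k$. Each $MH(\sigma)$ is $\Bin(M,1/2)$. For $0<y<y_0$, the
Chernoff bound and a union bound give
\begin{equation}\label{eq:easy}
\Q(H_{\min}\le y)\le(e\cP/k)^ke^{-MD(y)}=e^{-M(D(y)-D(y_0)+o(1))}\to0 .
\end{equation}
For the other direction, fix $y\in(y_0,1/2)$ and take $n$ so large that
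\begin{equation}\label{eq:room}
MD(y)\le k\log(\cP/k).
\end{equation}

\subsection{Likelihood Ratios Of Subsets}

Given a $k$-set $\sigma$, give a row weight $2y$ if $\sigma$ misses it and weight
$2(1-y)$ otherwise. Each weight has mean one. Let $L_\sigma$ be the product of
the $M$ weights, and let $\Q_\sigma$ be the probability measure with density
$L_\sigma$ with respect to $\Q$. Under $\Q_\sigma$ the rows are still independent
and identically distributed, and $\sigma$ misses each with probability $y$.

For $S\subseteq\sigma$, let $X_S$ denote the columns indexed by $S$, and set
\[
L_S:=\E[L_\sigma\mid X_S].
\]
By symmetry, $L_S$ is the same for all $k$-sets $\sigma\supseteq S$. It is the
likelihood ratio of $X_S$ under $\Q_\sigma$ and $\Q$. It is a product of one
factor for each row, namely the conditional mean of that row's weight, which lies
in $[2y,2(1-y)]$.

\begin{lemma}\label{lem:han}
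For every $S\subseteq\sigma$ we have
$\E_{\Q_\sigma}\log L_S\le|S|\log(\cP/k)$.
\end{lemma}

\begin{proof}
This is the argument behind Han's inequality. Let $\xi_1,\dots,\xi_k$ be the
entries of one row in the columns $\sigma$, under $\Q_\sigma$. They are
exchangeable. Let $d_j$ be the Kullback--Leibler divergence of the law of
$(\xi_1,\dots,\xi_j)$ from Bernoulli$(q)^{\otimes j}$. Then
$\E_{\Q_\sigma}\log L_S=Md_{|S|}$, with $d_0=0$ and $d_k=D(y)$. Writing $\Ent$
for Shannon entropy, we have $d_j=j\kappa-\Ent(\xi_1,\dots,\xi_j)$, where
$\kappa=-\E_{\Q_\sigma}\log(q^{\xi_1}(1-q)^{1-\xi_1})$. By exchangeability,
\[
d_j-d_{j-1}=\kappa-\Ent(\xi_1\mid\xi_2,\dots,\xi_j).
\]
Conditioning does not increase entropy, so these increments are nondecreasing.
Hence $d_j\le(j/k)D(y)$, and \eqref{eq:room} gives the claim.
\end{proof}

Let $b=\log((1-y)/y)$. Call a $k$-set $\sigma$ \emph{good}, and denote this event
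by $G_\sigma$, if
\[
H(\sigma)\le y+\sqrt{k/M}\qquad\text{and}\qquad
L_S\le(\cP/k)^{|S|}e^{b\sqrt{kM}}\quad\text{for all }S\subseteq\sigma .
\]
This event depends only on $X_\sigma$. Under $\Q_\sigma$, the variable
$MH(\sigma)$ is $\Bin(M,y)$, and $\log L_S$ is a sum of $M$ independent terms,
each in an interval of length $b$. So \eqref{eq:bd} and Lemma \ref{lem:han} give
\begin{equation}\label{eq:good}
\Q_\sigma(G_\sigma)\ge1-(1+2^k)e^{-2k}\ge1/2 .
\end{equation}

\subsection{The Second Moment}

\begin{lemma}\label{lem:second}
Under $\Q$, a good $k$-set exists with probability at least
$2^{-k-2}e^{-b\sqrt{kM}}$.
\end{lemma}

\begin{proof}
Let $W=\binom{\cP}{k}^{-1}\sum_\sigma L_\sigma\mathbf 1_{G_\sigma}$. By
\eqref{eq:good}, $\E W\ge1/2$. For any $k$-sets $\sigma$ and $\tau$, independence
of the columns gives $\E[L_\tau\mid X_\sigma]=L_{\sigma\cap\tau}$. Since
$\E L_\sigma=1$,
\[
\E[L_\sigma\mathbf 1_{G_\sigma}L_\tau\mathbf 1_{G_\tau}]
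\le\E[L_\sigma\mathbf 1_{G_\sigma}L_\tau]
=\E[L_\sigma\mathbf 1_{G_\sigma}L_{\sigma\cap\tau}]
\le(\cP/k)^{|\sigma\cap\tau|}e^{b\sqrt{kM}} .
\]
Fix $\sigma$. For each of its $2^k$ subsets $S$, a uniformly random $\tau$
contains $S$ with probability at most $(k/\cP)^{|S|}$. So the average of
$(\cP/k)^{|\sigma\cap\tau|}$ over $\tau$ is at most $2^k$, and
$\E W^2\le2^ke^{b\sqrt{kM}}$. The claim follows from the Cauchy--Schwarz bound
$\Q(W>0)\ge(\E W)^2/\E W^2$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Fix $\epsilon>0$. Since $k=o(M)$, Lemma \ref{lem:second} gives
$\Q(H_{\min}\le y+\epsilon)\ge e^{-o(M)}$. Changing one row changes $H_{\min}$ by
at most $1/M$, so \eqref{eq:bd} gives
\[
\Q(|H_{\min}-\E H_{\min}|\ge\epsilon)\le2e^{-2\epsilon^2M}.
\]
For large $n$ these two bounds force $\E H_{\min}\le y+2\epsilon$. Hence
a.a.s.\ $H_{\min}\le y+3\epsilon$. As $y\in(y_0,1/2)$ and $\epsilon>0$ were
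arbitrary, this and \eqref{eq:easy} show that $H_{\min}\to y_0$ in probability.
\end{proof}

\section{The Proof Of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $y=H_C$, so that $\theta=y/(1-y)$. We have
\[
u(0)=1,\quad u'(0)=-2\log2,\quad v(0)=\frac1{2(1-y)},\quad
\frac{v'(0)}{v(0)}=-(1-2y)\log2 .
\]
Since $D(y)-\log(2(1-y))=y\log\theta$, we get $\psi(0)=y$. By \eqref{eq:HC},
\begin{align*}
\psi'(0)\log(1/\theta)
&=D(y)-2\log2\cdot\log(2(1-y))+(1-2y)\log2\\
&=2\log2\cdot\Big(\frac1C-y-\log(2(1-y))\Big),
\end{align*}
which is positive by \eqref{eq:cond}. So there are $\delta>0$ and
$0<\epsilon_1<\epsilon_2<1$ with $\psi\ge y+3\delta$ on
$[\epsilon_1,\epsilon_2]$.

By Proposition \ref{prop:lower}, a.a.s.\ $\phi(\ell)\ge y+2\delta$ whenever
$\ell/k\in[\epsilon_1,\epsilon_2]$. Next, $\phi(0)$ is distributed as $1-\Phi_k$
with $\cP=p-k$. By \eqref{eq:scale}, Theorem \ref{thm:cover} applies with
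$y_0=y$, so a.a.s.\ $\phi(0)<y+\delta$. Together with $\phi(k)=0$, these two
bounds give both claims.
\end{proof}

\section{The Proof Of Corollary \ref{cor:mcmc}}\label{sec:mcmc}

We use the standard bottleneck argument; compare \cite{Jer,BWZ,LZ}.

\begin{proof}[Proof of Corollary \ref{cor:mcmc}]
Work on the event of Theorem \ref{thm:main}. Let
$\ell=\lceil\epsilon_1k\rceil$, and take $n$ so large that $\ell\le\epsilon_2k$
and $p/k\ge e$. Let $\sigma_0$ attain $\phi(0)$, and let $K$ be the transition
matrix of the chain. Stationarity gives
$\pi_\beta(\sigma_0)K^t(\sigma_0,\tau)\le\pi_\beta(\tau)$ for all $t$ and $\tau$.
So if $|\tau\cap\sigma^*|=\ell$, then
\[
K^t(\sigma_0,\tau)\le e^{-\beta(\phi(\ell)-\phi(0))}\le e^{-\beta\delta}
\le(p/k)^{-4k}.
\]
The overlap changes by at most one in each step, so the chain cannot reach
overlap $\epsilon_1k$ or more without visiting such a $\tau$. There are at most
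$\binom pk\le(ep/k)^k\le(p/k)^{2k}$ choices of $\tau$. Summing over them and over
$1\le t\le(p/k)^k$ bounds the probability by $(p/k)^{-k}$.
\end{proof}

\appendix

\section{The Deferred Proof Of Lemma \ref{lem:range}}\label{app:range}

\begin{proof}[Proof of Lemma \ref{lem:range}]
(a) As $C$ increases through $(1,2)$, the value $y=H_C$ increases through
$(0,1/2)$, and $1/C=1-h_2(y)/2$. So \eqref{eq:cond} says that
\[
f(y):=y+\log(2(1-y))+h_2(y)/2<1 .
\]
The function $f$ is strictly concave, with $f(0)=\log2<1$, $f(1/2)=1$ and
$f'(1/2)=-1$. Hence $\{f<1\}=[0,y^*)$ for some $y^*\in(0,1/2)$, and we set
$C^*=2/(2-h_2(y^*))$. At $y=0.16408$ we have
\[
0.643981<h_2(y)<0.643982,\qquad y+\log(2(1-y))<0.678005 .
\]
Thus $f(0.16408)<1$, and $C^*>2/(2-0.643981)>1.4749$.

(b) Write $y=H_C$. The hypotheses of \cite{LZ} involve small slack constants
$c,c'>0$ and a number $a>1$, which bounds the ratio of the largest degree of an
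infected individual to the mean degree (see \cite[Lemmas 3.3 and 5.4]{LZ}). Put
\[
a'=\frac{a}{2(1-c)},\qquad g(t)=t\Big(1-\log\frac{t}{2(1-y)}\Big)+y-1 .
\]
In this notation, Assumptions 3.9 and 3.11 of \cite{LZ} require
\[
a'<1,\qquad D(1-a')\le(1-c')D(y),\qquad C<\frac{1-\alpha/(1-\alpha)}{g(a)} .
\]
Since $1-a'\in(0,1/2)$ and $D$ is decreasing there, we get $1-a'>y$, and so
$a<2(1-y)$. Therefore $g'(t)=\log(2(1-y)/t)>0$ on $[1,a]$, and
\[
g(a)\ge g(1)=y+\log(2(1-y))>0 .
\]
The third requirement now gives $Cg(1)\le Cg(a)<1$, which is \eqref{eq:cond}. The
remaining hypothesis, \cite[Assumption 3.13]{LZ}, is not needed.
\end{proof}

\end{document}
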